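\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[shortlabels]{enumitem}
\def\thesection{\arabic{section}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\IS}{\mathsf{IS4}}
\newcommand{\IK}{\mathsf{IK4}}
\newcommand{\IGL}{\mathsf{IGL}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\imp}{\supset}
\newcommand{\dia}{\Diamond}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Th}{\mathrm{th}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Bx}{\mathsf{B}}
\newcommand{\Dm}{\mathsf{D}}

\begin{document}
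\title{Intuitionistic S4 with fixed points is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The intuitionistic modal logics $\IS$ and $\IK$ of Fischer Servi and Simpson are now known to be decidable and to have the finite model property. We prove that both remain decidable when arbitrary, arbitrarily nested, least and greatest fixed points are added. The resulting $\mu$-calculi do not have the finite model property. We therefore describe countermodels by finite objects called schemes, and show that every formula either is refuted by a scheme or is provably valid in a fixed finitely axiomatized theory.
\end{abstract}

\section{Introduction}

Well-foundedness, termination and fairness are defined by induction and coinduction. A basic test of how far the decidability of a modal logic reaches is therefore whether it survives the addition of fixed points.

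\textbf{Fixed points over classical modal logic.}
Kozen's $\mu$-calculus~\cite{kozen} passes this test. Models unravel into trees, and tree automata decide satisfiability~\cite{se}. On transitive frames the calculus collapses to its alternation-free fragment~\cite{af,do} and has the finite model property; see~\cite{bbf}.

\textbf{Fixed points over intuitionistic logic.}
In intuitionistic propositional logic, fixed points of positive formulas are reached after finitely many iterations, so they add nothing~\cite{ruit,ggs}.

\textbf{Intuitionistic modal logic.}
Models of $\IS$ and $\IK$~\cite{fs,simpson} have two transitive relations that interact like the directions of a grid. Simpson left their decidability open in 1994. Girlando \emph{et al.}\ proposed a decision procedure for $\IS$~\cite{lics}. After Kurucz found a non-terminating case, it was corrected and extended to $\IK$ in~\cite{corr}. Piazza gave another procedure for $\IK$~\cite{piazza}, and Fern\'andez-Duque proved its finite model property by selection~\cite{fd}. The G\"odel--L\"ob logic $\IGL$~\cite{dgm}, which adds one well-foundedness condition, is also decidable and has the finite model property (see~\cite{fd}).

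\textbf{Contribution.}
We show that the full intuitionistic $\mu$-calculus is decidable over the frames of $\IS$ and over those of $\IK$. There is no restriction on alternation, and bound variables may pass through both modalities and both sides of implications, as long as they are positive. The decidability of $\IS$, $\IK$ and $\IGL$ are special cases. Unlike these logics, the $\mu$-calculi have non-theorems that no finite model refutes.

\textbf{Related work.}
Pacheco gave game semantics for this language, proved its collapse to modal logic over $\mathsf{IS5}$~\cite{pach1}, and developed non-wellfounded proof systems~\cite{pach2}. We know of no earlier decision procedure over $\IS$ or $\IK$. Our proof uses signatures~\cite{se,wal}, Rabin's theorems~\cite{rabin69,rabin72} and Kruskal's theorem~\cite{kruskal}. The last is already central in~\cite{piazza,fd}. Selecting maximal points is Fine's idea~\cite{fine}, applied to the classical $\mu$-calculus in~\cite{bbf}. The closest precedent for our zones is~\cite{fd}, where selection is applied to whole finite trees and terminates by Kruskal's theorem. The additional task here is to preserve the winning conditions of fixed points during selection.

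\textbf{Organization.}
Sect.~\ref{s:logic} states the result and Sect.~\ref{s:hard} explains the obstacles. Sect.~\ref{s:games} recalls evaluation games. Sect.~\ref{s:schemes} introduces schemes and turns them into models. Sects.~\ref{s:zones} and~\ref{s:strategy} construct a scheme for every formula that is not provably valid. Sect.~\ref{s:alg} gives the algorithm. The remaining proofs are in the Appendix.

\section{Preliminaries: Logics $\mu\IS$ and $\mu\IK$}\label{s:logic}

Formulas are built from $\bot$, atoms and variables by $\wedge$, $\vee$, $\imp$, $\Box$, $\dia$ and the binders $\mu X.A$ and $\nu X.A$. Every free occurrence of $X$ in $A$ must lie in an even number of antecedents. We abbreviate $A\imp\bot$ to $\neg A$ and $\neg\bot$ to $\top$.

\begin{definition}
A \defn{model} consists of a set of points, a transitive relation $R$, a preorder $\le$, and a $\le$-upset for each atom, such that
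\begin{itemize}[leftmargin=2.6em]
\item[($\mathsf F_1$)] if $xRy\le z$, then $x\le uRz$ for some $u$;
\item[($\mathsf F_2$)] if $xRy$ and $x\le z$, then $zRu$ for some $u\ge y$.
\end{itemize}
It is \defn{reflexive} if $R$ is. Write $x\preceq y$ if $x\le zRy$ for some $z$. This relation is transitive by ($\mathsf F_1$). Formulas denote upsets. The lattice connectives have their usual meaning,
\begin{align*}
a\imp b&=\{x\mid \text{every $y\ge x$ in $a$ is in $b$}\},\\
\Box a&=\{x\mid \text{every $y\succeq x$ is in $a$}\},\\
\dia a&=\{x\mid \text{$xRy$ for some $y\in a$}\},
\end{align*}
and $\mu,\nu$ are least and greatest fixed points among upsets. The logic $\mu\IK$ consists of the closed formulas true at all points of all models. The logic $\mu\IS$ is defined likewise from reflexive models.
\end{definition}

\begin{theorem}\label{t:main}
The logics $\mu\IS$ and $\mu\IK$ are decidable.
\end{theorem}

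A formula $A$ holds in all models that validate $B$ iff $(B\wedge\Box B)\imp A$ is valid. This gives the following.

\begin{corollary}
For every closed $B$, the $\mu$-calculus of the models validating $B$ is decidable, uniformly in $B$.
\end{corollary}

For $B=\mu X.\Box X$ these are the models of $\IGL$, where $\preceq$ is conversely well-founded. For $B=\neg\nu X.\dia X$ they are the models without infinite $R$-paths.

A formula is \defn{guarded} if a modality stands between each bound variable and its binder.

\begin{lemma}\label{l:red}
Given a closed $A$ and one of the two logics, one can compute a closed guarded $G$ such that the following are equivalent: $A$ is in the logic; $G$ is valid in all reflexive models; $G$ is valid in all models.
\end{lemma}

\section{Why Is $\mu\IS$'s Decidability Hard?}\label{s:hard}

\textbf{Loops cannot always be closed.}
Finite countermodels for $\IS$ are obtained by folding a growing chain into a cluster. Fixed points can tell the two apart.

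\begin{example}\label{e:nofmp}
Let $N=\neg\neg\dia\top\wedge\Box\neg\neg\dia\top\wedge\neg\nu X.\dia X$. Take the points $(n,i)$ with $0\le i\le n$. Put $(n,i)\le(m,i)$ for $n\le m$, and $(n,i)R(n,j)$ for $i<j$. Then $N$ is true everywhere.

Now let $x$ satisfy $N$ in any model. If some $y\ge x$ begins an $R$-path, then the end of that path has a $\le$-successor satisfying $\dia\top$. By ($\mathsf F_1$), some $y'\ge y$ begins a longer path. In a finite model this produces a cycle, contradicting the last conjunct. So $\neg N$ is valid in all finite models, but is not in $\mu\IK$. The translation in the proof of Lemma~\ref{l:red} carries this example over to $\mu\IS$.
\end{example}

Thus
\begin{enumerate}
\item a finite description of a countermodel must distinguish infinite paths from finite paths of unbounded length.
\end{enumerate}

\textbf{The grid.}
Call the $R$-tree present at one moment a layer. Refuting an implication at one node moves the whole layer along $\le$. Hence
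\begin{enumerate}[resume]
\item the branches of a layer do not evolve independently, and tree automata do not apply directly.
\end{enumerate}

\textbf{Loss of progress.}
To keep a description finite, we want to replace a part of a layer by a similar part found elsewhere. But
\begin{enumerate}[resume]
\item each replacement restarts the inductive definitions being unfolded there, so it may happen only finitely often along any play.
\end{enumerate}

We work in \emph{zones}, in which no boxed statement changes its value. Within a zone, descendants need not follow a move, and ancestors can be raised once to \emph{stars}, which tolerate all later moves. This removes the grid. For a fixed finite piece of a layer, Rabin's theorem then supplies a finite \emph{engine} that respects the fixed points. The unbounded part of a layer is handled without any such control, which is harmless because that part is finite. Replacements raise a \emph{level}, and Kruskal's theorem shows that finitely many levels suffice.

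\section{Preliminaries: Evaluation Games}\label{s:games}

Fix a closed guarded formula $G$ in which no variable is bound twice. Let $\Sigma$ be its set of subformula occurrences, with each variable denoting its fixed point. An occurrence is \defn{asserted} if it lies in an odd number of antecedents, and \defn{denied} otherwise. Thus $G$ is denied.

Builder and Challenger play on pairs $(x,A)$ with $A\in\Sigma$. Builder is the verifier at asserted formulas and the falsifier at denied ones. Challenger has the other role.
\begin{itemize}
\item The verifier chooses a disjunct at $\vee$, and an $R$-successor at $\dia$.
\item The falsifier chooses a conjunct at $\wedge$, and a $\preceq$-successor at $\Box$.
\item At $A\imp B$ the falsifier chooses $y\ge x$, and then the verifier chooses $(y,A)$ or $(y,B)$.
\item Play passes from a binder to its body, and from a variable to its binder.
\end{itemize}
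A pair is \defn{correct} if $A$ is asserted and true at $x$, or denied and false at $x$. An infinite play is \defn{good} if the outermost binder met infinitely often is an asserted $\nu$ or a denied $\mu$. Builder wins the good plays, and the finite plays that end at a correct pair. This is the classical evaluation game for the two relations $\le$ and $R$, so Builder wins exactly from the correct pairs (cf.~\cite{pach1}).

\begin{lemma}[Signatures]\label{l:sig}
In every model there are a positional strategy for Builder, called \defn{optimal}, a map $\rho$ from correct pairs to a well-order, and relations $\trianglerighteq_A$ on that well-order, with these properties.
\begin{enumerate}[a)]
\item A move from a correct $(x,A)$ that follows the strategy reaches a correct $(y,B)$ with $\rho(x,A)\trianglerighteq_A\rho(y,B)$.
\item The relation $\trianglerighteq_A$ is $\ge$ unless $A$ is a binder. A play with formulas $A_0,A_1,\dots$ is good if there are values $\alpha_0\trianglerighteq_{A_0}\alpha_1\trianglerighteq_{A_1}\cdots$.
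\item Where defined, $\rho(x,A)$ is non-increasing along $\le$ for asserted $A$, and non-decreasing for denied $A$. For asserted boxes it is also non-increasing along $\preceq$.
\end{enumerate}
\end{lemma}

We use Rabin's results in the following form. Monadic second-order logic (MSO) is decidable on finitely labelled trees of bounded degree. Every satisfiable sentence holds in a \emph{regular} tree, that is, one with finitely many subtrees up to isomorphism~\cite{rabin69,rabin72}.

\section{From Schemes to Models}\label{s:schemes}

\begin{definition}[Type]
A \defn{type} is a set $t\subseteq\Sigma$ that omits $\bot$, treats $\wedge,\vee$ truth-functionally, and is closed under modus ponens and under the steps from $\Box A$ to $A$ and from $A$ to $\dia A$, within $\Sigma$. It gives the same value to all occurrences of an atom, and the same value to a binder, its body and its variable. Write $t\lhd t'$ if all boxes of $t$ are in $t'$ and all diamonds of $t'$ are in $t$.
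\end{definition}

In a reflexive model, the set $t(x)$ of occurrences true at $x$ is a type. Correctness for a type is defined as for a point. A \defn{demand} of $t$ is a denied implication or box that is not in $t$.

\begin{definition}[Graph]
A \defn{graph} is a finite set of \defn{states} $s$ with types $t(s)$, and a transitive edge relation such that $s\to s'$ implies $t(s)\lhd t(s')$. Each state also records \defn{choices}. For every correct asserted $\vee$, asserted $\imp$ or denied $\wedge$, it names a correct immediate subformula. For every correct asserted $\dia A$, it names a successor containing $A$.
\end{definition}

\begin{definition}[Scheme]
A \defn{scheme} is a graph partitioned into linearly ordered \defn{levels}, which do not decrease along edges. Each level is \defn{free} or \defn{ruled}, and some ruled states are \defn{ripe}. No edge enters a free or ripe state. A ruled state $s$ may have \defn{prescriptions} in its own level: a state $s^*$, and states $s^F$ for some of its demands $F$. We require:
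\begin{itemize}
\item $s^{A\imp B}$ contains $A$ and omits $B$, and equals $s$ if $s$ is ripe;
\item $s^{\Box A}$ is unripe and omits $A$;
\item $s^*$ and $s^{A\imp B}$ have all the formulas and successors of $s$.
\end{itemize}
An \defn{update} of $s$ is obtained by zero or more steps of the forms $s\mapsto s^*$ and $s\mapsto s^{A\imp B}$.

Write $s\prec s'$ if $t(s)\lhd t(s')$, the level of $s'$ is at least that of $s$, and $s\to s'$ in case the levels agree and $s$ is ruled and unripe. This relation is transitive and contains $\to$.
\end{definition}

\begin{definition}[Sound scheme]
The \defn{trace graph} of a ruled level has the correct pairs $(s,A)$ of that level as vertices. At $\wedge$, $\vee$, binders and variables it has the moves of the game, with Builder following the choices of $s$. Its other edges are listed below. They are present when their targets are defined and lie in the level.
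\begin{center}\small
\begin{tabular}{@{}l@{\ \ }l@{}}
asserted $A\imp B$ & to the choice made at any update of $s$\\
denied $F=A\imp B$ & to $(s^F,A)$ and $(s^F,B)$\\
asserted $\Box A$ & to $(s'',A)$ if $s'\prec s''$ for an update $s'$\\
denied $F=\Box A$ & to $(s^F,A)$\\
asserted $\dia A$ & to $A$ at the chosen successor\\
denied $\dia A$ & to $(s',A)$ if $s\prec s'$
\end{tabular}
\end{center}
The level is \defn{sound} if every infinite path either is good or eventually consists of denied formulas at ripe states. A scheme is sound if all its ruled levels are.
\end{definition}

The exception for ripe states answers difficulty~1): a layer will contain only finitely many ripe nodes.

Let $\sqsubseteq$ be the greatest relation on states such that $s\sqsubseteq s'$ implies the following: $t(s)\subseteq t(s')$; the level of $s'$ is at least that of $s$; if both are in the same ruled level, then $s'$ is an update of $s$; and every successor of $s$ is $\sqsubseteq$-below a successor of $s'$. It is a preorder that contains all updates.

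\begin{definition}[Construction game]
A \defn{position} is a finite forest labelled by states, in which $s\prec s'$ whenever $s$ labels a proper ancestor of a node labelled $s'$. A round goes as follows.

Challenger picks a node and appends below it a possibly empty chain that follows edges of the scheme. Let $v$ be the last node and $s$ its state. Challenger then picks a demand $F$ of $s$.

Builder replaces every state by a $\sqsubseteq$-greater or equal one. If $F=\Box A$, Builder also adds a leaf below $v$. The result must be a position. If $F=A\imp B$, the new state of $v$ must contain $A$ and omit $B$. If $F=\Box A$, the state of the leaf must be ruled and omit $A$. In either case, if $s$ is ruled and this state lies in the level of $s$, then it must be $s^F$.

Builder wins by answering forever. A sound scheme \defn{refutes} $G$ if Builder wins from a position with a state that omits $G$.
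\end{definition}

\begin{theorem}\label{t:sound}
If a scheme refutes $G$, then $G$ has a countermodel.
\end{theorem}

\begin{proposition}\label{p:re}
The set of formulas $G$ that are refuted by some scheme is recursively enumerable.
\end{proposition}

\section{Patterns, Zones, and Engines}\label{s:zones}

\subsection{Patterns and blocks}

Consider structures with a transitive relation and with nodes labelled by subsets of $\Sigma$. Examples are graphs, models with $R$, and labelled trees with the proper-descendant relation. A \emph{simulation} is a relation such that, whenever it relates $u$ to $u'$, it relates each successor of $u$ to some successor of $u'$. We say that $u'$ \defn{realizes} $u$ if some simulation relates $u$ to $u'$ and preserves labels exactly. We say that $u'$ \defn{covers} $u$ if the same holds with labels allowed to grow.

A \defn{pattern} is a finite rooted structure of this kind, which we identify with its root. Every state determines a pattern. The set $\sem p$ of points covering $p$ is an upset by ($\mathsf F_2$). Order patterns by putting $p$ below $p'$ when $p'$ realizes $p$.

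\begin{lemma}\label{l:wqo}
Patterns are well-quasi-ordered. Hence a downward closed set of patterns has finitely many minimal non-members, up to equivalence, and is a finite union of directed sets. There is no infinite strictly decreasing sequence of downward closed sets.
\end{lemma}

A \defn{block} is a rooted graph that is sound as a single ruled level without ripe states or prescriptions. Every state of a block is the root of a block.

\begin{lemma}\label{l:blocks}
For every pattern $p$ there is a finite set $\Ext(p)$ of blocks covering $p$ such that, in every reflexive model, each point that covers $p$ realizes one of them.
\end{lemma}

Taking for $p$ a single node with empty label and no edges, we get finitely many \defn{basic} blocks such that every point realizes one of them.

\subsection{Zones}

Let $\TT$ be a finite fragment of ZFC that proves the correctness of Rabin's algorithm and the finitely many general facts about models that we need. These are the existence of truth sets, Boolean combinations, preimages and greatest simulations; Lemma~\ref{l:sig}; and the tree constructions in the proofs of Lemmas~\ref{l:blocks} and~\ref{l:engine}. The theory $\TT$ does not depend on $G$.

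\emph{Until the end of Sect.~\ref{s:strategy}, assume that $\TT$ does not prove that $G$ is valid in all reflexive models.} Take an $\aleph_1$-saturated model $\mathfrak U$ of $\TT$ that contains a reflexive countermodel to $G$. From now on, points are points of this countermodel. All patterns and schemes are standard finite objects. Every true MSO sentence about trees holds in $\mathfrak U$, since the run of Rabin's algorithm on it is a standard finite computation.

Let $\mathcal A$ be a countable Boolean algebra of internal sets of points that is closed under preimages along $\le$ and $R$. We require it to contain the truth sets of $\Sigma$ and, for each pattern, the sets of points that realize it and that cover it. Let $H$ be the set of upsets in $\mathcal A$.

\begin{definition}[Zone]
The \defn{theory} of $x$ is $\Th(x)=\{a\in H\mid x\in a\}$. For a theory $u$, let $\Bx(u)$ and $\Dm(u)$ be its members of the forms $\Box a$ and $\dia a$ with $a\in H$. We also write $\Bx(x)$ and $\Dm(x)$.

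A \defn{zone} is a set $Z=\Bx(x)$. A \defn{star} of $Z$ is a maximal theory $u$ with $\Bx(u)=Z$. For $b\subseteq H$, a \defn{$b$-point} is a point in all members of $b$. A pattern is \defn{possible} for $Z$ if some $Z$-point realizes it. A zone is \defn{tight} if every strictly larger zone has strictly fewer possible patterns.
\end{definition}

Note that $\Bx$ grows along $\preceq$ and $\Dm$ shrinks along $R$.

\begin{lemma}\label{l:zones}
The following hold.
\begin{enumerate}[a)]
\item\label{z:transfer} A set in $\mathcal A$ that contains a $\Bx(x)$-point contains some $y\succeq x$.
\item\label{z:sat} If $\Th(x)\subseteq\Th(y)$, then some $x'\ge x$ has theory $\Th(y)$. Theories are closed under unions of nonempty chains, and so are zones.
\item\label{z:star} If $\Bx(x)=Z$, then $\Th(x)$ is contained in a star of $Z$, and every star of $Z$ contains $\dia a$ for all $a\in\Th(x)$. Hence all stars of $Z$ have the same diamonds, denoted $\Dm(Z)$.
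\item\label{z:floor} Call a theory $u$ \defn{flat} over $Z$ if it contains a star of $Z$ and $\Dm(u)=\Dm(Z)$. Every flat theory is contained in a maximal one, called a \defn{floor}. All floors have the same zone $Z^\flat$, and $\Bx(u)\subseteq Z^\flat$ for every flat $u$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:cover}
For every zone $Z$ and $a\in H$ there is a finite family $\mathcal Y(Z,a)$ of tight zones with two properties. Each member contains $\Bx(x)$ for some $Z$-point $x\in a$. If a pattern $p$ is realized at an $R$-successor of such a point, then for some member $Y$, the pattern $p$ is possible for $Y$ and $\dia\sem p\in\Dm(Y)$.
\end{lemma}

\subsection{Engines}

Let $q$ be a block, and let $Z$ be maximal among the zones for which $q$ is possible. Then $Z$ is tight. Let $\beta\in H$ be the set of points $x$ such that no $y\succeq x$ realizes $q$. A $Z$-point in $\beta$ is said to lie \defn{beyond} $Z$. By maximality, every other $Z$-point has zone exactly $Z$.

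\begin{definition}[Engine]
An \defn{engine} for $(Z,q)$ is a sound scheme with two ruled levels. The states of the first level are its \defn{engine states}, and the second level is a disjoint union of blocks. We require the following, where $s$ ranges over engine states and formulas range over their demands.
\begin{enumerate}[(E1),leftmargin=2.6em]
\item Some unripe engine state realizes $q$.
\item The boxes in $t(s)$ are the boxes of $\Sigma$ that lie in $Z$, and $\dia\sem s\in\Dm(Z)$. If $s$ is unripe, then $s^*$ is defined and ripe.
\item Every state of the second level is realized beyond $Z$. If $s^{\Box A}$ is undefined, then $A$ fails at a point beyond $Z$.
\item If $s$ is unripe and $s^{A\imp B}$ is undefined, then some point beyond $Z$ covers $s$ and satisfies $A$ but not $B$.
\item If $s$ is ripe, it has the type of a star $\sigma_s$ of $Z$. Whenever $s^{A\imp B}$ is undefined, some $\sigma_s$-point beyond $Z$ satisfies $A$ but not $B$.
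\end{enumerate}
\end{definition}

\begin{lemma}[Engine Lemma]\label{l:engine}
There is an engine for $(Z,q)$.
\end{lemma}

\section{Scheme Construction}\label{s:strategy}

\subsection{Stages}

The scheme is assembled from a forest of \defn{stages}. A stage has a tight zone, and is either a \emph{free stage} or an \emph{engine stage} equipped with an engine. We denote a stage by its zone, although a zone may occur several times. A stage $Y$ is \defn{attached} if it has no parent, or if its parent $Z$ satisfies $\Dm(Y)\subseteq\Dm(Z)$.

A free state is written $(t,K)$, where $t$ is its type and $K$ its set of successors. Its choices will not matter. Let $\sem{t,K}$ be the set of points that satisfy all of $t$ and lie in $\dia\sem c$ for all $c\in K$. In a stage $Z$, a pair $(t,K)$ is \defn{promotable} if $\sem{t,K}$ belongs to a star of $Z$.

\begin{construction}\label{c:stages}
An attached stage $Z$ is \defn{developed} in five steps. Every attached stage introduced in a step is developed before we continue.
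\begin{enumerate}[1),leftmargin=1.5em]
\item \emph{Anchors.} The \defn{initial anchors} of a free stage are one star of each type that occurs among its stars. Those of an engine stage are the stars $\sigma_s$, indexed by the ripe states.

A \defn{witness} for an anchor and a demand $A\imp B$ is a strictly larger theory that contains $A$ but not $B$. At $\sigma_s$ we fix one whenever $s^{A\imp B}$ is undefined, using (E5). At any other anchor we fix one whenever the anchor omits $A$.

Flat witnesses become \defn{moved anchors} and receive witnesses in turn. This stops, since from then on the types grow. If there is a moved anchor, fix a floor containing each anchor and add these floors as anchors. Their witnesses are not flat. If there is no moved anchor, omit step~4).

\item \emph{States.} Level $Z_3$ is a ruled \defn{block level}. It consists of fresh copies of the basic blocks, of all blocks used so far, and of the blocks in $\Ext(s)$ for all states $s$ defined so far.

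In an engine stage, $Z_3$ also contains the second level of the engine, and $Z_1$ is the first level. In a free stage, $Z_1$ is a free level consisting of all possible states with successors in $Z_3$. The \defn{base} of $Z_1$ is $Z$. The base of $Z_3$ is $Z$ in a free stage and $Z\cup\{\beta\}$ in an engine stage.

\item \emph{Upper children.} In an engine stage put $a_Z=\beta$. In a free stage let $a_Z$ be the union of the sets $\sem{t,K}$ for all non-promotable pairs with $K\subseteq Z_3$. Add the members of $\mathcal Y(Z,a_Z)$ as free children.

Next let $b$ be the base of $Z_3$ or the zone of a moved anchor. For each such $b$ and each $q\in Z_3$ that is realized at a $b$-point, add one engine child. Its zone is maximal among the zones that contain $b$ and for which $q$ is possible.

\item \emph{Lower children.} Form a block level $Z_5$ as in step~2), from everything defined by now. Each of the free levels $Z_2$ and $Z_4$ consists of all possible states with successors in $Z_5$. The base of $Z_4$ and $Z_5$ is $Z^\flat$. Add the members of $\mathcal Y(Z^\flat,\top)$ as free children. Add engine children as in step~3), for $b=Z^\flat$ and $q\in Z_5$.

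\item \emph{Successors.} Pick a diamond outside $\Dm(Z)$ from each non-flat witness, and from $\Dm(Y)$ for each unattached child $Y$. Let $e_Z$ be their union. The members of $\mathcal Y(Z,e_Z)$ are the \defn{successors} of $Z$. They are free stages with the same parent as $Z$, and are upper or lower according as $Z$ is.
\end{enumerate}
The levels are ordered as follows, where each stage listed stands for its whole development:
\begin{multline*}
Z_1<Z_2<Z_3<\text{upper children}<Z_4<Z_5\\
<\text{lower children}<\text{successors}.
\end{multline*}
We start from an engine stage without parent, for a basic block realized at a point where $G$ fails.
\end{construction}

\begin{lemma}\label{l:finite}
Construction~\ref{c:stages} terminates and yields a sound scheme.
\end{lemma}

\subsection{The invariant}

The stage of a node is the stage of its level. Write $T_v$ for the subtree at $v$. We read it as a pattern by adding the successors of its states and closing the edges under transitivity.

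A \defn{placement} of $T_v$ maps each node to a point that covers its state, and maps ancestors to $R$-predecessors. The roots of placements are exactly the points of $\sem{T_v}$. By ($\mathsf F_1$) and ($\mathsf F_2$), placements can be \emph{lifted}: if $g(u)\le y$, then there is a placement $g'\ge g$ with $g'(u)=y$.

Builder keeps a set of \defn{anchored} nodes that is closed under ancestors. It consists of the ripe nodes, the nodes at levels $Z_2$, and some free nodes at levels $Z_1$. Each anchored node $v$ has an anchor $a_v$ of its stage. This is an initial anchor at level $Z_1$, namely $\sigma_s$ for a ripe state $s$. At level $Z_2$ it is a moved anchor or a floor.

An unanchored free node is \defn{stubborn} unless it is at a level $Z_1$ and its state is promotable. A \defn{target} is an unanchored free node, or a block-level successor of the state of a node, regarded as an extra leaf below that node. For a target $z$, let $w(z)$ be the topmost stubborn proper ancestor of $z$, or $z$ itself if there is none.

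Between rounds, no node is in a block level, nodes with unripe engine states are leaves, and the following hold.
\begin{enumerate}[(I1),leftmargin=2.4em]
\item Let $v$ be a proper ancestor of $v'$. If their stages differ, then $v$ is anchored. Moreover, the stage of $v$ has a child $Y\supseteq\Bx(a_v)$ that is the stage of $v'$ or an ancestor of that stage. If $v,v'$ are anchored in the same stage, then $\Bx(a_v)\subseteq\Bx(a_{v'})$.
\item If $v$ has stage $Z$, then $\dia\sem{T_v}\in\Dm(Z)$. If $v$ is anchored, it has the type of $a_v$, and hence $\sem{T_v}\in a_v$.
\item For every target $z$, whose level has base $b$, there is a placement of $T_{w(z)}$ at $b$-points that is \emph{exact} at $z$. This means that the point of $z$ has the type of $z$ if $z$ is free, and realizes $z$ if $z$ is a block.
\end{enumerate}

\subsection{Operations}

During a round Builder pursues a \defn{goal}. It is either that the challenged node satisfy $A$ but not $B$, or that a designated \defn{pending block} be realized. A pending block is a node in a block level, together with the part of Challenger's chain below it. It counts as a target.

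For a point $x$, let $K+x$ be $K$ enlarged by the successors of the root of a basic block realized at $x$, taken in the appropriate block level.

\textbf{Promote.}
This applies to an unanchored node whose proper ancestors are anchored. An engine state $s$ becomes $s^*$. A promotable state $(t,K)$ at level $Z_1$ becomes $(t(x),K+x)$, where $\Th(x)$ is an initial anchor that contains $\sem{t,K}$. The node is now anchored.

\textbf{Refresh.}
Let $g$ be a placement of $T_w$. For each node $u$ outside the pending block, with state $s$, choose a block in $\Ext(s)$ realized at $g(u)$. Give $u$ the free state with the type and successors of the root of that block, and remove its anchor. If $g$ meets the goal, the resulting pattern is realized at $g(w)$.

\textbf{Settle.}
We are given a node $w$ whose proper ancestors are anchored, and a family $\mathcal Y(Z,a)$ of stages. We are also given a placement of $T_w$ that meets the goal, rooted at an $R$-successor of a $Z$-point in $a$. Refresh $T_w$, and choose $Y$ for the resulting pattern by Lemma~\ref{l:cover}.

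If $Y$ is attached, put the refreshed nodes in $Y_1$, and put their successors and the pending block in $Y_3$. Otherwise discard the refreshment and exit from the parent of $Y$ at $w$.

\textbf{Exit from $P$ at $w$.}
Let $w'$ be the topmost ancestor of $w$ in stage $P$, or $w$ if there is none. Settle $w'$ among the successors of $P$. The placement needed for this is constructed in Lemma~\ref{l:exit}.

\textbf{Activate.}
Promote the proper ancestors of the pending block, from the top down. If a stubborn node $w$ is met, settle it using (I3), and start again. Here we use the free upper children of its stage $Z$ if $w$ is at level $Z_1$, and the free lower children if it is at level $Z_4$.

If no stubborn node is met, take the engine child $Y$ for the pending block and its base. If $Y$ is attached, relabel the pending block along the simulation given by (E1), and stop. Otherwise exit from the parent of $Y$ at the pending block, and start again.

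\textbf{Move.}
This applies to an anchored node $v$ of stage $Z$ and a flat witness of $a_v$. Anchor $v$ at that witness, and anchor its anchored proper descendants of stage $Z$ at their floors. Let $x$ be a point whose theory is a floor. Each of these nodes receives the state $(t,K+x)$ in $Z_2$, where $t$ is the type of its new anchor. The set $K$ consists of its old successors in $Z_5$ and, for each other old successor $c$, the states of a block of $\Ext(c)$ realized at an $R$-successor of $x$.

Consider the remaining maximal subtrees below $v$ whose roots have level less than $Z_4$. Refresh each along a placement at $R$-successors of $x$, and put it in $Z_4$, with successors in $Z_5$.

\smallskip
Subtrees that have reached level $Z_4$ are left alone by Move. So unboundedly many ancestors can move, one after another, without refreshing the same subtree again. This is the purpose of floors.

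\subsection{Builder's strategy}

\begin{construction}\label{c:round}
Builder answers a challenge $(v,F)$ as follows.
\begin{enumerate}[1),leftmargin=1.5em]
\item While $v$ is in a block level, make the first block-level node on the path to $v$ pending, and activate it. This keeps the type of $v$. Afterwards let $s$ be the state and $Z$ the stage of $v$.

\item Suppose $F=\Box A$. If $s^F$ is defined, promote the path to $v$, including $v$, and add the leaf $s^F$. Otherwise choose a point at which $A$ fails:
\begin{itemize}
\item by (E3), if $s$ is an engine state;
\item among the $\Bx(a_v)$-points, if $v$ is free and anchored;
\item as an $R$-successor of the point of $v$ in a lift of the placement from (I3), if $v$ is free and unanchored.
\end{itemize}
Add a basic block realized there as a pending leaf, and activate it. Its base is, respectively, $Z\cup\{\beta\}$, $\Bx(a_v)$, or the base of the level of $v$. We take it from $Z_5$ if $v$ is at $Z_4$ or is anchored at a floor, and from $Z_3$ otherwise.

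\item Suppose $F=A\imp B$. Promote the proper ancestors of $v$ from the top, stopping if a stubborn one is met. There are three cases.
\begin{enumerate}[a)]
\item \emph{The state $s$ is an unripe engine state.} Replace it by $s^F$ if that is defined. Otherwise settle $v$ in $\mathcal Y(Z,a_Z)$, using (E4).
\item \emph{The node $v$ is free and unanchored.} Let $s=(t,K)$. Lift the placement from (I3) so that $v$ goes to a point $y$ that satisfies $A$ but not $B$. If $w(v)=v$, the level of $v$ is $Z_1$, and $(t(y),K+y)$ is promotable, give $v$ this state. Otherwise settle $w(v)$ among the free upper or lower children, as in Activate.
\item \emph{The node $v$ is anchored.} If no witness was fixed for $a_v$ and $F$, change nothing. If the witness is flat, move $v$. Otherwise exit from $Z$ at $v$.
\end{enumerate}
\end{enumerate}
\end{construction}

\begin{lemma}\label{l:strategy}
Construction~\ref{c:round} is well defined, gives a legal answer, and preserves the invariant.
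\end{lemma}

Consider the position with one node, labelled by the state from (E1) for the first stage. It satisfies the invariant by (E2) and (E3), and its state omits $G$. We have proved:

\begin{theorem}\label{t:complete}
If $\TT$ does not prove that $G$ is valid in all reflexive models, then some scheme refutes $G$.
\end{theorem}

\section{The Algorithm and Its Termination}\label{s:alg}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $A$, compute $G$ by Lemma~\ref{l:red}. Run two searches in parallel. The first looks for a proof in $\TT$ that $G$ is valid in all reflexive models. The second looks for a scheme that refutes $G$, using Proposition~\ref{p:re}. By Theorem~\ref{t:complete}, one of them succeeds.

By the reflection theorem, some $V_\alpha$ satisfies $\TT$ and is correct about which formulas are valid in all reflexive models. So if the first search succeeds, $A$ is in the logic. If the second succeeds, $G$ has a countermodel by Theorem~\ref{t:sound}, so $A$ is not in the logic.
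\end{proof}

\section{Conclusion}

Over the transitive frames of Fischer Servi, adding all positive fixed points destroys the finite model property but preserves decidability. The proof separates the two sources of infinity. Unbounded finite growth is controlled by Kruskal's theorem. Infinite plays are controlled by Rabin's theorem, inside zones where the grid disappears.

Two questions remain. Our algorithm comes with no complexity bound. Also, it certifies validity in a fragment of set theory, and we do not know whether the usual fixed-point axioms and induction rules are complete over $\IS$.

\appendix
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\subsection{Proofs from Sections \ref{s:logic} and \ref{s:games}}

\begin{proof}[Proof of Lemma~\ref{l:red}]
We first reduce $\mu\IK$ to $\mu\IS$. Let $e$ be a fresh atom. Obtain $A'$ from $A$ by recursively replacing $\Box B$ with $\Box(\neg e\imp\Box(e\imp B'))$ and $\dia B$ with $\dia(\neg e\wedge\dia(e\wedge B'))$.

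In a reflexive model $M$ that validates $e\vee\neg e$, the order $\le$ preserves both $e$ and its complement. Let $M_0$ consist of the $e$-points, with $xR_0y$ iff $xRzRy$ for some $z$ outside $e$. Then $M_0$ is a model. By induction, $A'$ holds at an $e$-point of $M$ iff $A$ holds there in $M_0$. For boxes use ($\mathsf F_1$). For binders use that restriction to $M_0$ preserves all unions and intersections.

Every model has the form $M_0$. Indeed, take two copies $(x,0),(x,1)$ of each point, order each copy by $\le$, and let $e$ be copy~$0$. Let the new relation consist of the identity, the pairs $((x,1),(x,0))$, and the pairs $((x,i),(y,j))$ with $xRy$. Passing to generated submodels, we conclude that $A\in\mu\IK$ iff $(e\wedge\Box(e\vee\neg e))\imp A'$ is in $\mu\IS$. Both constructions preserve finiteness.

For $\mu\IS$, recursively replace $\Box B$ by $B\wedge\Box B$ and $\dia B$ by $B\vee\dia B$. In any model, the new formula means what the old one means in the reflexive closure. This gives the three equivalent statements.

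It remains to make the formula guarded, working from the innermost binders outwards. Given $\eta X.B$, unfold the guarded binders of $B$ that lie under no modality. Then $B=C(X,\bar M)$, where $C$ is propositional and the formulas $\bar M$ begin with modalities. The formula $\eta X.B$ is equivalent to $\eta X.\eta Y.C(Y,\bar M)$. By~\cite{ruit,ggs}, the iteration of a positive propositional formula from $\bot$ or $\top$ becomes provably constant in intuitionistic logic. We can find such an iterate and substitute it for the inner fixed point. Now $X$ is guarded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sig}]
The usual signatures of a parity game~\cite{se,wal} give a) and b). They are lexicographically ordered tuples of ordinals, and at a binder $\trianglerighteq_A$ compares an initial segment, strictly or weakly. In particular, $\alpha\ge\alpha'\trianglerighteq_A\gamma'\ge\gamma$ implies $\alpha\trianglerighteq_A\gamma$.

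Among correct pairs, call $(y,A)$ \emph{harder} than $(x,A)$ in three cases: $A$ is asserted and $y\le x$; $A$ is denied and $x\le y$; or $A$ is an asserted box and $y\preceq x$. This is a preorder. Replace $\rho(x,A)$ by its minimum over the harder pairs. Then c) holds.

To restore a), copy Builder's move from a harder pair that attains the minimum, so that each outcome has a harder outcome of the original move. For $\wedge$, $\vee$, binders and variables, take the same subformula. For $\imp$ and $\Box$, use the same points. For $\dia$, in either polarity, use ($\mathsf F_2$).
\end{proof}

\subsection{Proofs from Section \ref{s:schemes}}

\begin{proof}[Proof of Theorem~\ref{t:sound}]
The \emph{layer} of a position is obtained by attaching below each node the tree of finite edge paths from its state. Proper ancestors in a layer are $\prec$-related to their descendants. The attached nodes are neither free nor ripe.

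A challenge amounts to a node of the layer and one of its demands. Builder's answer induces a map $h$ from the old layer to the new one. It fixes the nodes of the position, and sends the path to the challenged node to the appended chain. On the other nodes it is defined downwards by the last clause in the definition of $\sqsubseteq$. The map preserves the child relation and raises states in $\sqsubseteq$.

The points of our model are the pairs $(\pi,u)$, where $\pi$ is a finite play that follows Builder's winning strategy and $u$ is a node of its last layer. Let $R$ be the proper-descendant relation for fixed $\pi$. Let $\le$ be generated by the maps $h$, and read the atoms off the types. Since the maps $h$ are total and preserve descendants, ($\mathsf F_1$) and ($\mathsf F_2$) hold.

In the evaluation game Builder follows the choices of the current state. At a demand $F$, Builder extends $\pi$ by the corresponding challenge, and moves to the challenged node or to the new leaf. There is one exception: if $F$ is an implication and the state $s$ is ripe with $s^F$ defined, Builder stays at the current point. All pairs reached are correct for their types, so Builder wins all finite plays.

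Consider an infinite play. By guardedness it has infinitely many modal moves. Levels never decrease, so it eventually stays in one level $k$.

Suppose $k$ is free. Count the nodes of level $k$ below the current node. The count is finite. It does not increase under a map $h$, since all nodes below already have level at least $k$, and appended nodes and new leaves are ruled when they are added. It decreases at each modal move. This is impossible.

So $k$ is ruled, and the play follows a path in its trace graph. Suppose the path eventually consists of denied formulas at ripe states. Then it meets no more boxes, because $s^{\Box A}$ is unripe. At implications Builder stays put. So the play descends through infinitely many ripe nodes of one layer, which is impossible. By soundness of the level, the play is good.

Hence $G$ fails at the node whose state omits $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:re}]
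Soundness of a given scheme is decidable, as is $\sqsubseteq$. Builder's winning positions are closed under deleting nodes. Indeed, a challenge to the smaller position is a challenge to the larger one, and the answer can be restricted. By Kruskal's theorem, the winning positions are therefore those that avoid finitely many labelled forests.

Enumerate all sound schemes together with such finite lists. For each, test whether the positions that avoid the list include one with a state omitting $G$, and whether every challenge to such a position has an answer that avoids the list. These are MSO statements about finite labelled forests, hence decidable. Some test succeeds iff some scheme refutes $G$.
\end{proof}

\subsection{Proofs from Section \ref{s:zones}}

\begin{proof}[Proof of Lemma~\ref{l:wqo}]
Unravel a pattern into a finite tree of clusters. Label each cluster by its set of labels and by whether it has an edge. If the roots of $p$ and $p'$ have the same label and the tree of $p$ embeds into that of $p'$, then $p'$ realizes $p$. Now apply Kruskal's theorem. The other claims hold in every well-quasi-order.
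\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:blocks}]
Let $L$ be the set of trees of degree at most $|p|+|\Sigma|$ that cover $p$ and satisfy the definition of a block except for finiteness, with chosen successors being children. It is MSO-definable. Indeed, a simulation from a fixed pattern is given by finitely many sets, and soundness is an $\omega$-regular condition on the paths of a definable graph on $|\Sigma|$ copies of the tree.

Identifying isomorphic subtrees turns a regular tree in $L$ into a block that covers $p$, and the two realize each other. Let $\Ext(p)$ be a finite set of representatives of the minimal such blocks. Every tree in $L$ realizes one of them, since otherwise some regular tree in $L$ would not.

Let $x$ cover $p$. Unravel the model from $x$, keeping the optimal witnesses for asserted diamonds and the successors needed to simulate $p$. Label the tree by types and optimal choices. The paths of its trace graph are plays that follow the optimal strategy, so the tree is in $L$. Since $x$ realizes this tree, $x$ realizes a member of $\Ext(p)$.

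The same list $\Ext(p)$ works inside $\mathfrak U$, since the conclusion of the second paragraph is a true MSO sentence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:zones}]
\ref{z:transfer} Let $n$ be the set of points with no $\preceq$-successor in the given set. Then $n=\Box n\in H$. By reflexivity, the given $\Bx(x)$-point is not in $n$. So $n\notin\Bx(x)$, that is, $x\notin n$.

\ref{z:sat} If $a\in\Th(y)$ and $c\in H\setminus\Th(y)$, then $x\notin a\imp c$. So some $x'\ge x$ lies in $a\setminus c$. Theories are prime filters, so saturation gives the first claim. The claims about chains also follow from saturation, as $H$ is countable.

\ref{z:star} The first claim follows from \ref{z:sat} and Zorn's lemma. Let $\Th(z)$ be a star of $Z$ and let $a\in\Th(x)$. The $Z$-point $x$ lies in $a$ and in no box outside $Z$. By \ref{z:transfer} and saturation, there are $z\le z'Ry$ with $y\in a$ and $\Bx(y)\subseteq Z$. Then $\Bx(z')=Z$, so $\Th(z')=\Th(z)$ by maximality. This theory contains $\dia a$.

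\ref{z:floor} Floors exist by Zorn's lemma. Let $\Th(x)$ be flat and let $f$ be a floor. For $a\in f$ we have $\dia a\in\Dm(f)=\Dm(x)$. By saturation, $x$ has an $R$-successor $y$ with $f\subseteq\Th(y)$. As $\Dm(y)\subseteq\Dm(x)$, the theory of $y$ is flat, and so equals $f$. Thus $\Bx(x)\subseteq\Bx(f)$. Applied to two floors, this shows that they have the same zone.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
The patterns realized at $R$-successors of $Z$-points in $a$ form a downward closed set. Write it as a finite union of directed sets $I$. By saturation, for each $I$ there is a single $Z$-point $x\in a$ whose $R$-successors realize all of $I$.

By Lemma~\ref{l:zones}\ref{z:transfer}, a pattern is possible for a zone iff a certain box is absent from that zone. So there is a maximal zone $Y\supseteq\Bx(x)$ for which all of $I$ is possible. It is tight.

Take $y$ with $\Bx(y)=Y$. By Lemma~\ref{l:zones}\ref{z:transfer}, directedness and saturation, some $y'\ge y$ has $R$-successors that realize all of $I$. Maximality gives $\Bx(y')=Y$. Hence $\dia\sem p\in\Dm(Y)$ for all $p\in I$, by Lemma~\ref{l:zones}\ref{z:star}.
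\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:engine}]
We reduce the requirements to finite data, build an infinite engine inside $\mathfrak U$, and then make it finite.

\emph{Step 1: finite data.}
The patterns $p$ with $\dia\sem p\in\Dm(Z)$ form a downward closed set $\mathcal K$. For each $F=A\imp B$ in $\Sigma$, so do the patterns covered by a point beyond $Z$ that satisfies $A$ but not $B$. Call this set $\mathcal K_F$. Let $\mathcal B$ consist of the basic blocks, $q$, and the blocks rooted at their states.

The \emph{extended type} of $x$ is $t(x)$ together with the set of implications $A\imp B\in\Sigma$ such that $x\notin(\beta\cap A)\imp B$. It depends only on $\Th(x)$. Every $Z$-point $x$ has the following properties.
\begin{enumerate}[(i),leftmargin=2em]
\item If $x\notin\beta$, then the boxes of $t(x)$ are those of $\Sigma$ in $Z$, and $x$ covers no minimal non-member of $\mathcal K$.
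\item If $x\notin\beta$ and all $y\ge x$ outside $\beta$ have the same extended type, then this is the extended type of a star.
\item If $x\in\beta$, then its type occurs beyond $Z$, and each block of $\mathcal B$ that it realizes is realized beyond $Z$. If it also satisfies $A$ but not $B$, then it covers no minimal non-member of $\mathcal K_{A\imp B}$.
\end{enumerate}
Items (i) and (ii) follow from $\Bx(x)=Z$ and Lemma~\ref{l:zones}\ref{z:sat},\,\ref{z:star}. Item (iii) is immediate.

These properties refer to $Z$ only through finite lists of types, extended types and patterns. They are therefore first-order properties of $x$ in $\mathfrak U$. By saturation, they hold throughout a single set $b\in Z$. Note that $b$ is closed under $\preceq$ and that $b\setminus\beta$ is nonempty.

\emph{Step 2: a stable region.}
This step and the next two take place inside $\mathfrak U$. For $x\in b\setminus\beta$ and denied $\dia A$, let $S_A(x)$ be the downward closure of
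\[
\{\rho(u,A)\mid x\preceq u,\ u\notin\beta,\ \text{$A$ fails at $u$}\}.
\]
These initial segments shrink along $\preceq$. The values $\rho(x,\Box A)$ of true asserted boxes do not increase along $\preceq$. By well-foundedness there is $x_0\in b\setminus\beta$ such that all these quantities are constant on
\[
\Omega=\{x\succeq x_0\mid x\notin\beta\}.
\]
The set $\Omega$ contains a point that realizes $q$. A $\preceq$-successor of a point of $\Omega$ is in $\Omega$ or in $b\cap\beta$. If $x\le zRu$ with $x,u\in\Omega$, then $z\in\Omega$.

The \emph{behaviour} of a point consists of its optimal choices of subformulas, and of the set of denied implications whose optimal witness lies in $\Omega$. For $x\in\Omega$, choose $x^*\ge x$ in $\Omega$ such that the following are the same for all $y\ge x^*$ in $\Omega$:
\begin{itemize}
\item the extended type of $y$;
\item the signatures at $y$ of the true asserted formulas;
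\item the set of behaviours of the points $y'\ge y$ in $\Omega$.
\end{itemize}
This is possible because each of them changes monotonically and can change only finitely often. Let $L(x^*)$ be the set of $y\ge x^*$ in $\Omega$ with the behaviour of $x^*$. Every $y\ge x^*$ in $\Omega$ has a $\le$-successor in $L(x^*)$.

\emph{Step 3: an infinite engine.}
We build a tree of bounded degree. Each node carries a point of $\Omega$, and takes its type and choices from that point. The root carries a point that realizes $q$. A node $n$ with point $x$ has these children.
\begin{itemize}
\item Its \emph{own successors} carry the optimal witnesses of the true asserted diamonds. If $n$ is being used to realize a state of $q$, they also carry the points that continue this simulation. A point outside $\Omega$ is replaced by a block of $\mathcal B$ realized there: the corresponding part of $q$, or else a basic block.
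\item For a demand $F$ whose optimal witness is in $\Omega$, a child $n^F$ carries that witness. As an exception, we put $n^F=n$ if $n$ is ripe and $F$ is an implication. For other demands, $n^F$ is undefined.
\item If $n$ is unripe, it has a ripe child $n^*$ that carries $x^*$. All other children are unripe.
\end{itemize}
Draw edges from $n$ to the own successors of every node of which $n$ is an update, and close under transitivity.

By ($\mathsf F_2$), the point of $n$ covers $n$. More precisely, if $n\to m$ and these nodes carry $x$ and $u$, then $xRu'$ for some $u'\ge u$. With (i), this shows that edges respect $\lhd$.

Conditions (E1)--(E5) now follow from (i)--(iii), in this form. No node realizes a minimal non-member of $\mathcal K$. An unripe node with $n^F$ undefined, for an implication $F$, realizes no minimal non-member of $\mathcal K_F$. The blocks, the types and the other undefined prescriptions conform to the finite lists from Step~1.

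\emph{Step 4: soundness.}
Give each vertex $(n,A)$ of the trace graph a set of values. If $n$ is unripe and carries $x$, its only value is $\rho(x,A)$. If $n$ is ripe and carries $x^*$, its values are $\rho(y,A)$ for $y\in L(x^*)$. Thus only denied formulas at ripe nodes can have several values.

We claim that for every edge from $(n,C)$ and every value $\alpha'$ of its target, $(n,C)$ has a value $\alpha\trianglerighteq_C\alpha'$. For moves within a node, and for the optimal witnesses carried by children, this is Lemma~\ref{l:sig}a). The remaining cases are these.
\begin{itemize}
\item \emph{Asserted implication.} The points belonging to an update lie $\le$-above the point of $n$. Use Lemma~\ref{l:sig}c), and then a).
\item \emph{Asserted $\Box A$.} For $y\in\Omega$, reflexivity gives $\rho(y,A)\le\rho(y,\Box A)$. The right side is constant on $\Omega$.
\item \emph{Denied $\dia A$ at an unripe node.} With $xRu'\ge u$ as above, $\rho(u,A)\le\rho(u',A)\le\rho(x,\dia A)$.
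\item \emph{Denied $\dia A$ at a ripe node.} The value $\alpha'$ lies in $S_A(x_0)=S_A(x^*)$. So there are $x^*\le zRu$ in $\Omega$ with $\rho(u,A)\ge\alpha'$. Choose $y\ge z$ in $L(x^*)$. As $z$ and $y$ have the type of $x^*$, we get $\rho(y,\dia A)\ge\rho(z,\dia A)\ge\alpha'$.
\item \emph{Denied $A\imp B$ at a ripe node.} Each $y\in L(x^*)$ has its optimal witness $y'\ge y$ in $\Omega$. Then $\rho(y,A)=\rho(y',A)$ and $\rho(y,B)\le\rho(y',B)$. Both are at most $\rho(y,A\imp B)$.
\end{itemize}
Take an infinite path that does not eventually consist of denied formulas at ripe nodes. It has infinitely many vertices with a single value. Between consecutive ones, choose values backwards using the claim. By Lemma~\ref{l:sig}b), the path is good.

\emph{Step 5: a finite engine.}
Forget the points. The properties established in Steps~3 and~4 are expressed by one standard MSO sentence about a finitely labelled tree, as in the proof of Lemma~\ref{l:blocks}. It is satisfiable in $\mathfrak U$, hence satisfiable, hence true in a regular tree.

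In that tree, identify two nodes if their subtrees are isomorphic and their edges lead to the same block states and the same isomorphism types of subtrees. There are finitely many classes. The class of an own successor is determined by its subtree. The class of a node determines the classes of its prescriptions, chosen successors and edge targets. So the quotient is a finite scheme, each state realizes the same patterns as its nodes, and paths in its trace graph lift to the tree. It is an engine for $(Z,q)$.
\end{proof}

\subsection{Proofs from Section \ref{s:strategy}}

\begin{proof}[Proof of Lemma~\ref{l:finite}]
Developing $Z$ directly introduces finitely many stages, whose zones contain $Z$. We claim that they contain it strictly, except possibly for engine children of a free stage. This follows from the maximality of stars and from Lemma~\ref{l:zones}\ref{z:star},\,\ref{z:floor}:
\begin{itemize}
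\item no point with zone $Z$ lies in $a_Z$ or in $e_Z$;
\item the base of $Z_3$ in an engine stage contains $\beta\notin Z$;
\item a moved anchor strictly contains a star, so its zone strictly contains $Z$, and then so does $Z^\flat$.
\end{itemize}
Since $Z$ is tight, the set of possible patterns shrinks strictly at least at every second recursive call. By Lemma~\ref{l:wqo} the recursion is well-founded, and so it produces finitely many states.

Each ruled level is the first level of an engine or a disjoint union of blocks, and is therefore sound.
\end{proof}

The next lemma supplies the placement used by Exit.

\begin{lemma}\label{l:exit}
Whenever Builder exits from $P$ at $w$, the subtree $T_{w'}$ has a placement that meets the goal and is rooted at an $R$-successor of a $P$-point in $e_P$.
\end{lemma}

\begin{proof}
For $u$ on the path from $w'$ to $w$, let $\Pi_u\in\mathcal A$ be the set of points of $e_P$ with an $R$-successor that roots a placement of $T_u$ meeting the goal. We show, going upwards from $w$, that $\Pi_u$ contains a $P$-point that is also a $\Bx(a_{u'})$-point for every proper ancestor $u'$ of $u$ in stage $P$.

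Let $u=w$. If the exit is caused by a non-flat witness, take a point with that theory. It lies in $e_P$, covers $T_w$ by (I2), and meets the goal. By (I1), it is a point of the required zones.

Otherwise the exit is caused by an unattached child $Y$ of $P$. A pattern is then possible for $Y$ whose realizations yield placements of $T_w$ that meet the goal: the refreshed subtree, or the pending block. A point whose theory is a star of $Y$ lies in $e_P$. By Lemma~\ref{l:zones}\ref{z:transfer} it has a $\le$-successor in $\Pi_w$. Moreover, $Y$ contains each $\Bx(a_{u'})$. Indeed, either $Y$ contains the relevant base, which contains $\Bx(a_{u'})$, or $Y$ is a successor of the stage just exited, and (I1) applies.

Now let $u'$ be the parent of $u$, and let $x$ have theory $a_{u'}$. By (I2), $x$ covers $T_{u'}$, leaving aside a newly added pending leaf. By the induction hypothesis and Lemma~\ref{l:zones}\ref{z:transfer}, $x\le x'Ry$ for some $y\in\Pi_u$. The point $x'$ still covers the state of $u'$, and still sees placements of the other subtrees below $u'$. It lies in $e_P$, because $e_P$ is a union of diamonds. So $x'\in\Pi_{u'}$. It is a $\Bx(a_{u'})$-point, which suffices by (I1).
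\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:strategy}]
Appending Challenger's chain does not change the sets $\sem{T_v}$. A newly added pending leaf is disregarded in (I2) until it is first settled or relabelled. Its choice in step~2) gives (I3) for it, with the base stated there.

\emph{The operations are defined.}
A stubborn node at level $Z_1$ is placed at a $Z$-point in $a_Z$. The same is true in case~3a) when $s^F$ is undefined, and in case~3b) when $(t(y),K+y)$ is not promotable. A node at level $Z_4$ is placed at a $Z^\flat$-point. As $R$ is reflexive, all calls of Settle among children are legitimate. The calls among successors are legitimate by Lemma~\ref{l:exit}. In Move, the required placements exist by (I2), since $\Dm(x)=\Dm(Z)$ contains the diamonds of all attached descendants of $Z$.

A subtree settled among the upper children of $Z$ uses only the levels $Z_1,Z_3$. One settled among the lower children uses only $Z_4,Z_5$. One settled among the successors of $Z$ uses only levels of $Z$ and its descendants. Everything refreshed by Move lies in $Z_1$, in $Z_3$, or in the developments of upper children. In each case the old states were defined before the new block level, so the required copies of blocks exist. Also, all old levels lie strictly below the new ones.

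A chain of exits climbs the finite forest of stages, and so it ends. Each repetition within Activate, and each repetition of step~1), raises the level of the pending block or of $v$. So the round ends.

\emph{Invariant (I1).}
Nodes at level $Z_1$, and their successors, lie below no anchors of stage $Z$ other than stars, whose zone is $Z$. The base $Z^\flat$ contains the zone of every anchor of stage $Z$. A pending leaf below a moved anchor has the zone of that anchor as its base. So a subtree that enters a child of $Z$ enters a zone containing $\Bx(a_u)$ for all its ancestors $u$ of stage $Z$. A successor contains the zone it replaces and has the same parent. In Move, the anchor of $v$ grows, and the zone of its new anchor is contained in $Z^\flat$. This gives (I1).

\emph{Invariant (I2).}
For a settled subtree it follows from Lemma~\ref{l:cover}, and for a new engine state from (E2). For a subtree refreshed by Move it follows from $\Dm(x)=\Dm(Z)$. For the state adopted in case~3b), some star contains $\sem{t(y),K+y}$. It also contains $\dia\sem{T_u}$ for every child $u$ of $v$. So it contains $\sem{T_v}$.

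Finally, an anchored node of stage $Z$ has the type of its anchor, and the anchor contains $\Dm(Z)$. Since all stages in use are attached, (I2) propagates upwards through the anchored nodes.

\emph{Invariant (I3).}
A refreshed subtree is realized exactly, at points of its new base. This gives (I3) for all its targets. For blocks below engine states use (E3). The other blocks added by Promote, Move or case~3b) are realized at points of their base, and have no stubborn ancestors.

A promoted node was not stubborn. In case~3b), a node that adopts the promotable state was not stubborn either, since its old pair was weaker. In both cases $w(z)$ and $T_{w(z)}$ are unchanged for the targets $z$ below that node. For $v$ itself in case~3b), use the lifted placement.

At the end of the round no pending block remains, and every appended node that is not a leaf has been promoted or refreshed. So the conditions preceding (I1) hold too.

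\emph{The result is a position.}
Levels increase weakly downwards, by the order in Construction~\ref{c:stages}. Every node that is not a leaf is free or ripe. So only $\lhd$ needs checking.

Let $u$ be anchored and let $u'$ lie below it. By (I1), the zone $\Bx(a_u)$ is contained in $\Bx(a_{u'})$ if $u'$ is anchored, and in the base of the level of $u'$ otherwise. By (I2), (I3) or (E2), the type of $u'$ therefore contains the boxes of the type of $u$. By (I2), $\dia\sem{T_{u'}}\in a_u$, which gives the condition on diamonds. The same reasoning shows that the states formed by Promote and Move respect $\lhd$ along their edges. The basic blocks added to them supply their diamond witnesses.

Between unanchored free nodes, $\lhd$ holds after refreshing. It survives case~3b), for descendants and for old successors alike. Indeed, the diamonds of $v$ only grow, the boxes of a promotable type lie in $Z$, and the types below $v$ are types of $Z$-points.

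\emph{The answer is legal.}
Each change of state is of one of three kinds: an update; an enlargement of a free state that keeps its successors; or a passage to strictly higher levels along a simulation under which types do not shrink. All three are contained in $\sqsubseteq$, which is transitive. The demand is met by construction, and a new leaf ends with an engine state.

If $v$ began in a block level, its level has risen. If it began with an engine state $s$, then Builder used $s^F$ when this was defined. When it was not, the state that meets the demand lies in a higher level. This is the last requirement of the construction game.
\end{proof}

\end{document}
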